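\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{maintheorem}{Main Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTeq}{\mathrm{OPT}^{=}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Learning Team Contracts from Success and Failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
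\maketitle

\begin{abstract}
In multi-agent contract design, a principal pays a team whose hidden actions determine the success probability of a project. For submodular rewards, constant-factor approximations are known for both unconstrained and equal-pay contracts. These algorithms need the list of all actions, their costs, and value and demand oracles over sets of actions that the principal never observes.

We show that none of this information is needed. A principal who knows only the number $n$ of agents, and who sees only whether each of $H$ projects succeeds, can earn a constant fraction of the profit of the best contract, minus $O(n^2\log^2(nH))$. The guarantee is independent of the number of actions. It holds for arbitrary cost functions, for adversarially changing instances, and whichever equilibrium the agents play. The same is true within the class of equal-pay contracts. The $n^2$ term is necessary for every constant factor, already for additive rewards and binary actions.

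Our algorithm announces a lottery over contracts and tells each agent only his own share. We prove that such confidentiality is essential. If all shares are public, the best ratio achievable in polynomially many rounds is $\widetilde\Theta(\sqrt n)$, and ratio $n^{1/2-\delta}$ requires $\exp(n^{\Omega(\delta)})$ rounds. This lower bound holds even if the principal observes exact success probabilities and the agents always play her favorite pure Nash equilibrium.
\end{abstract}

\section{Introduction}

A principal who delegates a project to a team sees the result, but not the work behind it \cite{Holmstrom82}. She must therefore motivate the team by promising shares of the reward. Algorithmic contract design has made much progress on how to choose these shares \cite{BFNW12,DEFK23,DEFK25}. When success is a submodular function of the actions taken, D\"utting, Ezra, Feldman and Kesselheim \cite{DEFK25} compute a constant-factor approximation to the optimal contract. Feldman, Gal-Tzur, Ponitka and Schlesinger \cite{FGPS26} do the same for \emph{equal-pay} contracts, in which all nonzero shares coincide. They also show that equal pay reduces the optimal profit by a factor of $\Theta(\log n/\log\log n)$ in the worst case.

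These results assume a very well informed principal. She knows what every agent could do and what it would cost him. She can evaluate the success probability of any set of actions, and can optimize over such sets. Yet the premise of the model is that actions are hidden, so she has no direct way to obtain this information. What she can do is offer a contract and see whether the project succeeds.

With one agent there is a single share to tune, and learning it from outcomes is well understood \cite{HSV16,Zhu23}. With $n$ agents, even an equal-pay principal has $2^n$ teams to choose from. Moreover, a change in one share moves the whole equilibrium: an agent who gets a raise may work more while his colleagues work less. This leads to two questions.
\begin{enumerate}[noitemsep,topsep=2pt,label=(\textit{\arabic*})]
\item Can the guarantees of the oracle model be obtained from outcomes alone, in polynomially many rounds?
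\item Is learning obstructed by the two natural fairness requirements on pay, that it be \emph{equal} and that it be \emph{public}?
\end{enumerate}
We answer both questions for submodular rewards.

\paragraph{Learning in the Multi-Agent Combinatorial-Actions Model.}
Each agent $i$ picks a set $S_i$ of his own actions at cost $c_i(S_i)$. The project succeeds with probability $f(S_1\cup\dots\cup S_n)$, in which case agent $i$ receives $\alpha_i$ and the principal keeps $1-\sum_i\alpha_i$. The interaction is repeated for $H$ rounds, and the agents play an equilibrium of each round. The principal knows $n$ and $H$, and observes one bit per round.

Under \emph{public offers}, all agents see the vector $\alpha$. Under \emph{confidential offers}, the principal announces a distribution, draws $\alpha$ from it, and tells agent $i$ the value $\alpha_i$ before he acts. This is a randomized trial of bonuses with a published design. In both cases the shares must sum to at most $1$ in every round. The benchmark $\OPT$ is the total profit of the best fixed public contract, evaluated at its best equilibria, and $\OPTeq$ is its equal-pay counterpart.

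\subsection{Our Results}

Table~\ref{tab:results} compares our results with those for the oracle model.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||c|c|}
\hline
Information available to the principal & Unconstrained contracts & Equal-pay contracts\\
\hline\hline
Actions, costs, value and demand oracles & $O(1)$ \cite{DEFK25} & $O(1)$ \cite{FGPS26}\\
\hline
Outcomes of confidential offers & $O(1)$ (Thm~\ref{thm:online}) & $O(1)$ (Thm~\ref{thm:online})\\
\hline
Outcomes of public offers & $\widetilde\Theta(\sqrt n)$ (Section~\ref{sec:public}) & $\widetilde\Theta(\sqrt n)$ (Section~\ref{sec:public})\\
\hline
\end{tabular}
\caption{Approximation ratios for submodular rewards and combinatorial actions, with polynomially many queries or rounds. The last two rows are new.}
\label{tab:results}
\end{table}

\paragraph{Algorithms and Hardness.}
Our main result is that outcomes suffice.

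\begin{maintheorem}[Constant Approximation from Outcomes Alone; Theorems~\ref{thm:online} and~\ref{thm:offline}]\label{main:alg}
For submodular rewards, there is an algorithm with confidential offers whose expected profit is at least
\[
\Omega(1)\cdot\OPT-O\big(n^2\log^2(nH)\big).
\]
If the instance is fixed and its optimal profit is at least $\eps$, then after $\widetilde O(n^2/\eps)$ rounds the algorithm outputs an ordinary public contract whose worst equilibrium is, in expectation, a constant-factor approximation. Both statements also hold within the class of equal-pay contracts.
\end{maintheorem}

The second statement recovers the constant-factor guarantees of \cite{DEFK25,FGPS26} without any of their inputs. It also applies more widely. Those papers assume additive costs, while ours are arbitrary. This covers agents who choose among mutually exclusive effort levels, and agents with independent private types (Remark~\ref{rem:types}). The first statement allows the reward function and the costs to change adversarially between rounds. The agents may play any equilibrium, including a coarse correlated one. We have not optimized the constants, which are large.

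The dependence on the size of the team is optimal up to logarithms.

\begin{maintheorem}[Quadratic Loss Is Necessary; Theorem~\ref{thm:quadratic}]
For every constant $\rho\ge1$, every algorithm earns at most $\OPT/\rho-\Omega(n^2)$ on some instance, and needs $\Omega(n^2/\eps)$ rounds to output a $\rho$-approximate contract. This holds for additive rewards and binary actions.
\end{maintheorem}

Main Theorem~\ref{main:alg} does not extend to XOS rewards, where a bad choice of equilibrium can cost a factor of $\Omega(n)$ under every lottery (Observation~\ref{obs:xos}).

\paragraph{Price of Transparency.}
Our algorithm uses confidentiality only while it learns; the contract it outputs is public. Nevertheless, no such contract can be found efficiently by public offers.

\begin{maintheorem}[Price of Transparency; Theorem~\ref{thm:public} and Proposition~\ref{prop:public}]\label{main:public}
For submodular rewards, every algorithm that makes $H$ public offers has approximation ratio $\Omega\big(\sqrt n/(\log n\cdot\log(nH))\big)$. This holds for a fixed instance with additive costs, even if the agents play the principal's favorite pure Nash equilibrium and she observes its exact success probability. Ratio $O(\sqrt n)$ is achievable.
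\end{maintheorem}

The two fairness requirements thus have very different consequences. By Main Theorem~\ref{main:alg} and the price of equality bound of \cite{FGPS26}, an uninformed principal who keeps pay equal but confidential comes within $O(\log n/\log\log n)$ of the unconstrained optimum in their model. One who may discriminate freely, but must publish all pay, can lose $\widetilde\Omega(\sqrt n)$.

\subsection{Our Techniques}

\paragraph{Confidential Offers Measure Marginal Contributions (Main Theorem~\ref{main:alg}).}
Suppose that shares are drawn independently and kept confidential. The other agents cannot react to $\alpha_i$. Comparing success rates under $\alpha_i=a$ and $\alpha_i=0$ therefore measures the marginal contribution of whatever agent $i$ does when offered $a$. The principal never learns what this is. But the agent could have taken the actions he takes under the optimal contract, so his own optimization bounds the measured contribution from below. Summing over agents, submodularity shows that either the current reward is a constant fraction of the optimum, or the measured contributions point toward the optimal contract.

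We follow these contributions by mirror ascent. They are not the gradient of any fixed objective, since the equilibrium may jump after every step. We therefore track the relative entropy between the current lottery and a lottery derived from the optimal contract. The variance of our estimates is proportional to the current reward, which is why no $\sqrt H$ term appears. Independent draws can exceed the budget. We cancel such draws, and design the estimator so that the resulting correlation causes no bias.

\paragraph{Public Offers Can Be Masked Exactly (Main Theorem~\ref{main:public}).}
We hide $\sqrt n$ productive agents in the team, and give everyone a polylogarithmic number of auxiliary actions. These support high-effort equilibria, and each unit of productive work destroys exactly one unit of auxiliary reward. As a result, the best equilibrium has the same value however many productive agents are hired, up to a logarithmic threshold that guessing will not cross. The difficulty is to achieve this cancellation for all contracts at once, with a submodular reward, and for the \emph{best} equilibrium.

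\subsection{Related Work}

\paragraph{Combinatorial Team Contracts.}
The model originates in \cite{BFNW12}, and was developed for binary actions in \cite{DEFK23} and for combinatorial actions in \cite{DEFK25}. Guarantees that hold in all coarse correlated equilibria appear in \cite{DEFK25b}. Recent papers rule out a PTAS for gross substitutes rewards with binary actions \cite{FSS26} and obtain the tight ratio $\Theta(\sqrt n)$ for subadditive rewards \cite{EFMS26}. All of this work assumes known costs and access to $f$. Our toolbox adapts the doubling and large-agent arguments of \cite{DEFK25,DEFK25b}. Proposition~\ref{prop:public} uses the block contracts of \cite{EFMS26}. The last step of Theorem~\ref{thm:public} is a standard hidden-set argument, as in \cite{DEFK23,FGPS26}.

\paragraph{Learning Contracts.}
Learning from outcomes was introduced for a single agent in \cite{HSV16}; see \cite{Zhu23,ASZ26} for regret bounds. For teams, Zuo \cite{Zuo24a,Zuo24b} studies continuous efforts under convexity-type conditions. Liu \cite{Liu26} studies rank-ordered gain functions, with a principal who observes each agent's binary response to an offer. We know of no earlier guarantee for general submodular teams from outcomes alone, even with binary actions.

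\paragraph{Private Contracts.}
Private offers are a classical subject \cite{Segal99}. Randomized offers have been used by an informed principal to eliminate bad equilibria \cite{HLR21} and to raise her profit \cite{CBCG24}. The work \cite{DLTW26} studies a different price of transparency, which arises in the joint design of information disclosure and contracts, and shows that it is $4/3$ for submodular production.

\paragraph{Submodular Games and Online Optimization.}
The inequalities in Lemma~\ref{lem:submod} are those behind the price of anarchy of utility games \cite{Vetta02,Roughgarden15}. Gradient methods are known to give constant approximations for continuous submodular maximization, offline and online \cite{HSK17,CHK18}. There the learner chooses the argument of the submodular function. Here it is chosen by the agents and is never revealed.

\section{Model and Preliminaries}

\subsection{The Learning Setting}

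There are $n\ge2$ agents with disjoint finite action sets $T_1,\dots,T_n$. A \emph{profile} is a subset $S$ of their union. We write $S_i=S\cap T_i$, $S_{-i}=S\setminus T_i$, and $S|_N=\bigcup_{i\in N}S_i$ for $N\subseteq[n]$. An \emph{instance} consists of cost functions $c_i:2^{T_i}\to[0,\infty]$ with $c_i(\emptyset)=0$, and a monotone reward function $f$ from profiles to $[0,1]$ with $f(\emptyset)=0$. Infinite cost marks an unavailable set. Let $f(X\mid S)=f(X\cup S)-f(S)$. Except in Observation~\ref{obs:xos}, $f$ is \emph{submodular}, that is, $f(X\mid S)$ is nonincreasing in $S$.

A \emph{contract} is a vector $\alpha\in[0,1]^n$ with $|\alpha|:=\sum_i\alpha_i\le1$. It is \emph{equal-pay} if its nonzero entries are equal. The contract $ae_i$ gives share $a$ to agent $i$ and nothing to the others. A \emph{lottery} is a finitely supported distribution over contracts. A public contract is a lottery with one point in its support.

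\paragraph{Utilities and Equilibrium.}
A strategy $s_i$ maps the share offered to agent $i$ to a subset of $T_i$.

\begin{definition}[Equilibrium]
An equilibrium of a lottery $\mu$ is a random strategy profile $s=(s_1,\dots,s_n)$, independent of $\alpha\sim\mu$, with the following property. Let $S_i=s_i(\alpha_i)$. For every agent $i$, every $a$ with $\Pr[\alpha_i=a]>0$, and every $X_i\subseteq T_i$,
\begin{equation}\label{eq:eq}
\E\big[a\,f(S)-c_i(S_i)\;\big|\;\alpha_i=a\big]\ \ge\ \E\big[a\,f(X_i\cup S_{-i})-c_i(X_i)\;\big|\;\alpha_i=a\big].
\end{equation}
Its \emph{value} is $\E f(S)$ and its \emph{profit} is $\E[(1-|\alpha|)f(S)]$.
\end{definition}

This is a Bayesian coarse correlated equilibrium \cite{HST15}. It includes all mixed Bayes--Nash equilibria, so one always exists. For a public contract it is an ordinary coarse correlated equilibrium, which we identify with the random profile $S$. We denote the largest and smallest equilibrium profit of a public contract by $u^+(\alpha)$ and $u^-(\alpha)$. Every public contract has a pure Nash equilibrium: keep the unpaid agents idle and maximize the potential $f(S)-\sum_{i:\alpha_i>0}c_i(S_i)/\alpha_i$ \cite{DEFK25}.

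\paragraph{The Protocol.}
A sequence of $H$ instances on the same $n$ agents is fixed in advance and hidden from the principal. In round $t$ she announces a lottery. A \emph{selection rule} then picks one of its equilibria, as an arbitrary function of the instances, the past, and the announced lottery. The principal draws $\alpha^t$, the agents act, and she observes $Y_t\sim\mathrm{Bernoulli}(f_t(S^t))$. We compare
\[
\ALG=\E\sum_{t=1}^H(1-|\alpha^t|)Y_t
\qquad\text{with}\qquad
\OPT=\sup_\alpha\sum_{t=1}^H u_t^+(\alpha).
\]
Restricting the supremum to equal-pay contracts defines $\OPTeq$. An algorithm makes \emph{public offers} if it always announces a single contract, which it may choose at random.

\begin{remark}[Private Types]\label{rem:types}
Suppose that the cost function of agent $i$ depends on a private type $\tau_i$ from a finite set, drawn independently across agents and rounds. Give him the actions $(j,\tau)$, meaning ``take action $j$ when of type $\tau$''. The reward $\E_\tau f\big(\bigcup_i\{j:(j,\tau_i)\in S_i\}\big)$ is monotone and submodular, and the expected cost is a cost function. So this setting is a special case of ours.
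\end{remark}

\subsection{Toolbox}

The lemmas below are variants of known arguments \cite{Vetta02,DEFK25,DEFK25b}. We prove them because we need arbitrary costs and arbitrary equilibria.

\begin{lemma}\label{lem:submod}
For all profiles $S,X$ and all $N\subseteq[n]$,
\[
\sum_{i\in N}f(S_i\mid S_{-i})\le f(S|_N)
\qquad\text{and}\qquad
\sum_{i\in N}f(X_i\mid S_{-i})\ge f(X|_N)-f(S).
\]
\end{lemma}
\begin{proof}
For the first inequality, bound each term by $f(S_i\mid\bigcup_{j\in N,\,j<i}S_j)$ and telescope. The second sum is at least $\sum_{i\in N}f(X_i\mid S)\ge f(X|_N\cup S)-f(S)$.
\end{proof}

Let $W=\max\{f(X):c_i(X_i)=0\text{ for all }i\}$ be the reward available at no cost. Let $\phi$ be the \emph{flat contract}, which pays $1/(4n)$ to everyone.

\begin{lemma}\label{lem:doubling}
\begin{enumerate}[label=(\alph*),noitemsep]
\item In every equilibrium of a lottery, $\E[c_i(S_i)\mid\alpha_i=a]\le a\,\E[f(S_i\mid S_{-i})\mid\alpha_i=a]$. In particular, the actions of the unpaid agents have joint reward at most $W$, almost surely.
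\item Let $\beta$ be a public contract, $N$ a set of agents with positive shares, and $X$ a profile. Every equilibrium of $\beta$ has value at least $\frac12\big(f(X|_N)-\sum_{i\in N}c_i(X_i)/\beta_i\big)$.
\item $u^-(\phi)\ge W/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is \eqref{eq:eq} with $X_i=\emptyset$. For (b), subtract $\beta_i\E f(S_{-i})$ from both sides of \eqref{eq:eq} and use $c_i(S_i)\ge0$. This gives $\E f(S_i\mid S_{-i})\ge\E f(X_i\mid S_{-i})-c_i(X_i)/\beta_i$. Sum over $N$ and apply both parts of Lemma~\ref{lem:submod}. By (b), every equilibrium of $\phi$ has value at least $W/2$, which gives (c).
\end{proof}

\begin{lemma}[Raising One Share]\label{lem:solo}
Let $X$ be an equilibrium of a public contract $\alpha$, let $z$ be an agent, and let $\alpha_z<a\le1$. If $v$ is the value of any equilibrium of $ae_z$, then
\[
\text{(a)}\quad av\ge(a-\alpha_z)\,\E f(X_z),
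\qquad\qquad
\text{(b)}\quad (a-\alpha_z)\big(\E f(X)-v\big)\le\E f(X_{-z})+W.
\]
\end{lemma}
\begin{proof}
Let $S$ be that equilibrium. In $S$, agent $z$ may deviate to an independent copy of $X_z$, and in $X$ to an independent copy of $S_z$. By monotonicity,
\begin{align*}
av-\E c_z(S_z)&\ge a\,\E f(X_z)-\E c_z(X_z),\\
\alpha_z\E f(X)-\E c_z(X_z)&\ge\alpha_z\E f(S_z)-\E c_z(S_z).
\end{align*}
Lemma~\ref{lem:doubling}(a) gives $\E c_z(X_z)\le\alpha_z\E f(X_z)$, so the first line implies (a). For (b), add the two lines and use $f(X_z)\ge f(X)-f(X_{-z})$ and $\E f(S_z)\ge v-W$.
\end{proof}

Define the set of \emph{simple contracts} and their best guaranteed profit by
\[
\cS=\{\phi\}\cup\big\{(1-2^{-j})e_i:\ i\in[n],\ 1\le j\le\lceil\log_2H\rceil+2\big\},
\qquad
B=\max_{\beta\in\cS}\sum_tu_t^-(\beta).
\]
All simple contracts are equal-pay. By Lemma~\ref{lem:doubling}(c), $\sum_tW_t\le4B$.

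\begin{lemma}[Removing the Largest Share]\label{lem:large}
Let $\alpha$ be a public contract, let $z$ be an agent with the largest share, and let $X^t$ be an equilibrium of $\alpha$ in round $t$. Then $\sum_t\E f_t(X_i^t)\le12B$ for every $i\ne z$, and
\[
\sum_t(1-|\alpha|)\,\E f_t(X^t)\ \le\ 14B+2\sum_t\E f_t(X^t_{-z})+1.
\]
\end{lemma}
\begin{proof}
If $i\ne z$ then $\alpha_i\le1/2$, and Lemma~\ref{lem:solo}(a) gives $u_t^-(\frac34e_i)\ge\E f_t(X_i^t)/12$. This proves the first claim.

Let $\delta=1-\alpha_z\ge1-|\alpha|$. If $\delta\le1/H$, the second claim is trivial. Otherwise there is a simple contract $ae_z$ with $\delta/4<1-a\le\delta/2$, and then $\delta/2\le a-\alpha_z\le3(1-a)$. Apply Lemma~\ref{lem:solo}(b) to its worst equilibrium:
\[
(\delta/2)\,\E f_t(X^t)\le3u_t^-(ae_z)+\E f_t(X^t_{-z})+W_t.
\]
Sum over $t$ and multiply by $2$.
\end{proof}

\section{Constant-Factor Approximation from Outcomes Alone}

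In this section we prove the following two theorems.

\begin{theorem}\label{thm:online}
There is an algorithm, given only $n$ and $H$, such that for every sequence of submodular instances and every selection rule,
\[
\ALG\ge10^{-5}\cdot\OPT-O\big(n^2\log^2(nH)\big).
\]
A variant offers only equal-pay contracts and has the same guarantee with $\OPTeq$ in place of $\OPT$.
\end{theorem}

\begin{theorem}\label{thm:offline}
Suppose that the instance is the same in all rounds. Either algorithm can then output a public contract $\beta$ with $\E\,u^-(\beta)\ge\ALG/(128H)$, and the equal-pay variant outputs an equal-pay contract. In particular, if the optimal one-round profit in the relevant class is at least $\eps$, then $H=O\big((n^2/\eps)\log^2(n/\eps)\big)$ rounds give a constant-factor approximation.
\end{theorem}

Section~\ref{sec:learner} constructs a learner that competes with teams of small shares. Section~\ref{sec:combine} combines it with the simple contracts.

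\subsection{Learning a Team with Small Shares}\label{sec:learner}

Let $\Lambda^\star=\{2^{-j}:3\le j\le\lceil\log_2n\rceil+3\}$ be the set of \emph{pay levels}. It has at most $n$ elements, and they sum to at most $1/4$. A \emph{team learner} is specified by a nonempty set $\Lambda\subseteq\Lambda^\star$. Put $\xi=1/(16n)$ and $\eta=1/(20n|\Lambda|)$. The state of the learner is a point of
\[
\cK=\Big\{x\in\mathbb{R}^{[n]\times\Lambda}:\quad x_{ia}\ge\xi\ \ \forall i,a,\qquad\sum_{a\in\Lambda}x_{ia}\le\tfrac12\ \ \forall i,\qquad\sum_{i,a}a\,x_{ia}\le\tfrac1{32}\Big\}.
\]
We write $x_{i0}=1-\sum_{a\in\Lambda}x_{ia}\ge1/2$. Sums over $(i,a)$ and inner products range over $[n]\times\Lambda$. The initial state $x^1$ has all coordinates equal to $\xi$. It satisfies the last two constraints with $1/16$ and $1/64$ on the right. For positive vectors let
\[
\Delta(w\|y)=\sum_{i,a}\big(w_{ia}\ln(w_{ia}/y_{ia})-w_{ia}+y_{ia}\big)\ge0.
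\]

\paragraph{The Lottery $\mu(x)$.}
Draw $\beta_1,\dots,\beta_n$ independently, with $\Pr[\beta_i=a]=x_{ia}$ for $a\in\Lambda\cup\{0\}$. Offer $\alpha=\beta$ if $|\beta|\le1/4$, and $\alpha=0$ otherwise. Every agent receives every share in $\Lambda\cup\{0\}$ with positive probability.

\paragraph{A Training Step.}
Let $E_{ia}$ be the event that $a+\sum_{j\ne i}\beta_j\le1/4$, that is, the other draws leave room for paying $a$ to agent $i$.
\begin{enumerate}[topsep=3pt]
\item Play $\mu(x)$ and observe the outcome $Y$.
\item For $i\in[n]$ and $a\in\Lambda$, set
\[
\hat g_{ia}=Y\cdot\one[E_{ia}]\cdot\Big(\frac{\one[\beta_i=a]}{x_{ia}}-\frac{\one[\beta_i=0]}{x_{i0}}\Big).
\]
\item Set $y_{ia}=x_{ia}\exp(\eta\hat g_{ia})$ and move to the state $x'=\arg\min_{w\in\cK}\Delta(w\|y)$.
\end{enumerate}
The last step is a convex minimization in $O(n\log n)$ variables. It is the only nontrivial computation in our algorithms.

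For the rest of this subsection, fix an instance, a state $x\in\cK$, and any equilibrium $s$ of $\mu(x)$. Define a profile $Z$ by $Z_i=s_i(\beta_i)$. It is the profile actually played whenever $|\beta|\le1/4$. Let
\[
v=\E\big[\one[|\beta|\le\tfrac14]\,f(Z)\big],
\qquad
m_{ia}=\E\big[\one[E_{ia}]\,f(s_i(a)\mid Z_{-i})\big]\quad\text{for }a\in\Lambda\cup\{0\}.
\]
The profit of $s$ is at least $3v/4$. Confidentiality enters through one fact: \emph{$\beta_i$ is independent of $(s,\beta_{-i})$}, and this pair determines $Z_{-i}$ and $E_{ia}$.

\begin{lemma}[Outcomes Reveal Marginal Contributions]\label{lem:estimate}
Let $g=\E\hat g$. Then:
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\langle x,m\rangle+\sum_ix_{i0}m_{i0}\le v$;
\item $m_{ia}-m_{i0}\le g_{ia}\le m_{ia}$ for all $i\in[n]$ and $a\in\Lambda$;
\item $\E\sum_{i,a}x_{ia}\hat g_{ia}^2\le20n|\Lambda|\,v$.
\end{enumerate}
\end{lemma}
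\begin{proof}
By independence, $x_{ia}m_{ia}=\E[\one[\beta_i=a]\,\one[|\beta|\le\frac14]\,f(Z_i\mid Z_{-i})]$ for every $a\in\Lambda\cup\{0\}$. Summing and applying Lemma~\ref{lem:submod} gives (a).

If $E_{ia}$ holds and $\beta_i\in\{0,a\}$, then $|\beta|\le1/4$, so $Y$ has conditional mean $f(Z)$. By independence again,
\[
g_{ia}=\E\Big[\one[E_{ia}]\big(f(s_i(a)\cup Z_{-i})-f(s_i(0)\cup Z_{-i})\big)\Big]
=m_{ia}-\E\big[\one[E_{ia}]\,f(s_i(0)\mid Z_{-i})\big].
\]
The last expectation lies in $[0,m_{i0}]$ because $E_{ia}\subseteq E_{i0}$. This proves (b).

For (c), let $b_i=\E[\one[E_{i0}]\,f(s_i(0)\cup Z_{-i})]$. Then $x_{i0}b_i\le v$, so $b_i\le2v$. The events $\beta_i=a$ and $\beta_i=0$ are disjoint and $Y^2=Y$. Hence
\begin{align*}
x_{ia}\E\hat g_{ia}^2
&=\E\big[\one[E_{ia}]f(s_i(a)\cup Z_{-i})\big]+\frac{x_{ia}}{x_{i0}}\,\E\big[\one[E_{ia}]f(s_i(0)\cup Z_{-i})\big]\\
&\le m_{ia}+b_i+\frac{x_{ia}}{x_{i0}}\,b_i.
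\end{align*}
Sum over $(i,a)$. By (a), the first terms contribute at most $v/\xi=16nv$. The second contribute at most $2n|\Lambda|v$, and the third at most $2nv$.
\end{proof}

A \emph{target} is a set $N$ of agents together with levels $a_i\in\Lambda$ for $i\in N$, such that $\sum_{i\in N}a_i\le5$. Its \emph{worth} in the given instance is
\[
\Psi=\max_X\Big\{\tfrac34f(X|_N)-\sum_{i\in N}c_i(X_i)/a_i\Big\}.
\]
Let $x^\star$ be obtained from $x^1$ by adding $1/320$ to the coordinate $(i,a_i)$ for each $i\in N$. Since $1/64+5/320=1/32$, we have $x^\star\in\cK$. Note that $x^\star$ does not depend on the instance, and that $\Delta(x^\star\|x^1)\le n\ln(1+n)$.

The next lemma is the core of the proof. Whatever equilibrium is played, either the reward is comparable to the worth of the target, or the state moves toward the target.

\begin{lemma}[Earn or Learn]\label{lem:drift}
For every target, a training step satisfies
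\[
\E\,\Delta(x^\star\|x')\le\Delta(x^\star\|x)-\eta\,\big(\Psi/320-3v\big).
\]
\end{lemma}
\begin{proof}
Let $X$ attain $\Psi$, and let $i\in N$. Agent $i$ is offered $a_i$ exactly when $\beta_i=a_i$ and $E_{ia_i}$ holds. By independence, the conditioning in \eqref{eq:eq} amounts to conditioning $(s,\beta_{-i})$ on $E_{ia_i}$. Subtract the conditional mean of $a_if(Z_{-i})$ from both sides of \eqref{eq:eq}, drop the agent's own cost, and multiply by $\Pr[E_{ia_i}]/a_i$. This gives
\[
m_{ia_i}\ge\E\big[\one[E_{ia_i}]\,f(X_i\mid Z_{-i})\big]-c_i(X_i)/a_i.
\]
Let $E$ be the event $|\beta|\le1/8$. It is contained in every $E_{ia_i}$, since $a_i\le1/8$. As $\E|\beta|\le1/32$, Markov's inequality gives $\Pr[E]\ge3/4$. By Lemma~\ref{lem:submod},
\[
\sum_{i\in N}m_{ia_i}\ \ge\ \E\big[\one[E]\,(f(X|_N)-f(Z))\big]-\sum_{i\in N}c_i(X_i)/a_i\ \ge\ \Psi-v.
\]
We have $\sum_ax^\star_{ia}\le1/2\le x_{i0}$ and $m\ge0$. So Lemma~\ref{lem:estimate}(a) and (b) yield
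\begin{equation}\label{eq:direction}
\langle x^\star-x,g\rangle\ \ge\ \langle x^\star,m\rangle-\sum_ix_{i0}m_{i0}-\langle x,m\rangle\ \ge\ \frac{\Psi-v}{320}-v\ \ge\ \frac{\Psi}{320}-2v.
\end{equation}

A Bregman projection onto a convex set does not increase the divergence from any point of that set \cite[Lemma 11.3]{CBL06}. Thus $\Delta(x^\star\|x')\le\Delta(x^\star\|y)$. Also $\eta\hat g_{ia}\le\eta/\xi\le1$, and $e^u\le1+u+u^2$ for $u\le1$. Therefore
\[
\Delta(x^\star\|y)-\Delta(x^\star\|x)
=-\eta\langle x^\star,\hat g\rangle+\sum_{i,a}x_{ia}\big(e^{\eta\hat g_{ia}}-1\big)
\le-\eta\langle x^\star-x,\hat g\rangle+\eta^2\sum_{i,a}x_{ia}\hat g_{ia}^2.
\]
Take expectations. The first term is bounded by \eqref{eq:direction}, and the second is at most $\eta v$ by Lemma~\ref{lem:estimate}(c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:online}}\label{sec:combine}

\paragraph{The Algorithm.}
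The unconstrained algorithm keeps one team learner, with $\Lambda=\Lambda^\star$. The equal-pay variant keeps one team learner with $\Lambda=\{a\}$ for each $a\in\Lambda^\star$. Let $L$ be the number of learners; in both cases $L|\Lambda|=O(\log n)$. The \emph{arms} are the learners and the simple contracts. There are $M=O(n\log(2H))$ arms, and each has a weight $w_j$, initially $1$. In each round the principal privately tosses a fair coin to choose between the following.
\begin{itemize}[topsep=3pt]
\item \emph{Training.} Pick a learner uniformly at random and perform its training step.
\item \emph{Selection.} Pick arm $j$ with probability $q_j=w_j/(2\sum_kw_k)+1/(2M)$ and play it. To play a learner is to play its current lottery without changing its state. If the realized profit is $\Pi\in[0,1]$, set $\hat\Pi_j=\Pi/q_j$ and multiply $w_j$ by $\exp(\hat\Pi_j/(2M))$.
\end{itemize}
The selection rounds run Exp3 \cite{ACFS02}. Every contract offered by the second variant is equal-pay.

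Let $\pi_{tj}$ be the profit of the equilibrium that would be selected if arm $j$ were played in round $t$. It is determined by the history before that round. Put $P=\max_j\E\sum_t\pi_{tj}$, and note that $P\ge B$.

\begin{lemma}\label{lem:exp3}
$\ALG\ge P/8-M\ln M$.
\end{lemma}
\begin{proof}
Set $\hat\Pi_{tj}=0$ unless round $t$ is a selection round in which $j$ is played. We have $\hat\Pi_{tj}\le2M$, $w_j/\sum_kw_k\le2q_j$, and $e^u\le1+2u$ on $[0,1]$. So a selection round with profit $\Pi_t$ increases $\ln\sum_kw_k$ by at most $2\Pi_t/M$. Profits in training rounds are nonnegative. Hence, for every arm $j$,
\[
\frac1{2M}\sum_t\hat\Pi_{tj}\le\ln M+\frac2M\sum_t\Pi_t.
\]
Given the history, $\hat\Pi_{tj}$ has mean $\pi_{tj}/2$. Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Fix a contract $\alpha$, which is equal-pay if we analyze the second variant. Let $X^t$ be its best equilibrium in round $t$, and let $z$ have the largest share. Define
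\[
N=\{i\ne z:0<\alpha_i\le1/16\},\qquad V_t=\E f_t(X^t|_N).
\]
At most $15$ agents have a share above $1/16$, and the unpaid agents contribute at most $W_t$. By subadditivity and the first part of Lemma~\ref{lem:large}, $\sum_t\E f_t(X^t_{-z})\le15\cdot12B+4B+\sum_tV_t$. The second part then gives
\begin{equation}\label{eq:split}
\sum_tu_t^+(\alpha)\le382B+2\sum_tV_t+1.
\end{equation}

For $i\in N$, let $a_i$ be the least pay level that is at least $2\alpha_i$. Then $a_i\le4\alpha_i+1/(8n)$, so $\sum_{i\in N}a_i\le5$. If $\alpha$ is equal-pay, all the $a_i$ coincide. In either variant we thus have a target for one of the learners. By Lemmas~\ref{lem:doubling}(a) and~\ref{lem:submod}, the costs $c_{t,i}$ of round $t$ satisfy
\[
\sum_{i\in N}\E c_{t,i}(X_i^t)/a_i\le\tfrac12\sum_{i\in N}\E f_t(X_i^t\mid X_{-i}^t)\le V_t/2.
\]
So the worth of the target in round $t$ is $\Psi_t\ge V_t/4$.

Let $x^t$ be the state of this learner before round $t$. Let $v_t$ be the quantity $v$ for the equilibrium that would be selected for $\mu(x^t)$ in that round. The learner is trained with probability $1/(2L)$, independently of the history. Summing Lemma~\ref{lem:drift} over the rounds gives
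\[
\frac{\eta}{2L}\,\E\sum_t\Big(\frac{V_t}{1280}-3v_t\Big)\le\Delta(x^\star\|x^1)\le n\ln(1+n).
\]
As an arm, the learner has $\pi_{tj}\ge3v_t/4$, so $\E\sum_tv_t\le4P/3$. Since $L/\eta=O(n\log n)$, we obtain $\sum_tV_t\le5120P+O(n^2\log^2n)$. By \eqref{eq:split},
\[
\sum_tu_t^+(\alpha)\le10622\,P+O(n^2\log^2n).
\]
Lemma~\ref{lem:exp3} completes the proof, because $8\cdot10622<10^5$ and $M\ln M=O(n\log^2(nH))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:offline}}

A contract that did well during learning may owe its success to a favorable equilibrium, or to confidentiality. Raising its shares removes both dependencies.

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Define the \emph{raised contract} $\gamma^t$ of round $t$ as follows. If a simple contract $ae_z$ was played, let $\gamma^t=\frac{1+a}2e_z$. Otherwise $|\alpha^t|\le1/4$, and we let $\gamma^t=2\alpha^t$. The algorithm outputs $\phi$ with probability $1/2$, and otherwise $\gamma^\tau$ for a uniformly random round $\tau$. Raising preserves equal pay.

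Condition on the history before round $t$ and on the learner or simple contract played in it. Let $\pi$ be the profit of the selected equilibrium and $S$ the profile played. We claim that
\begin{equation}\label{eq:raise}
\E\,u^-(\gamma^t)\ge\pi/8-2W.
\end{equation}
If $ae_z$ was played, then $f(S_{-z})\le W$, and Lemma~\ref{lem:solo}(b) gives $u^-(\gamma^t)\ge\pi/2-2W$. Otherwise, let $N$ be the random set of agents paid by $\alpha^t$. For each realization of $(\alpha^t,S)$, Lemma~\ref{lem:doubling}(b) and $|\gamma^t|\le1/2$ give
\[
u^-(\gamma^t)\ge\frac14\Big(f(S|_N)-\sum_{i\in N}\frac{c_i(S_i)}{2\alpha_i^t}\Big).
\]
By Lemmas~\ref{lem:doubling}(a) and~\ref{lem:submod}, $f(S|_N)\ge f(S)-W$ and $\E\sum_{i\in N}c_i(S_i)/\alpha_i^t\le\E f(S)$. So $\E\,u^-(\gamma^t)\ge\E f(S)/8-W/4$, which proves \eqref{eq:raise}.

Averaging \eqref{eq:raise} and using Lemma~\ref{lem:doubling}(c),
\[
\ALG/H\ \le\ 8\,\E\,u^-(\gamma^\tau)+64\,u^-(\phi)\ \le\ 128\,\E\,u^-(\beta).
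\]
For the stated $H$, with a large enough constant, the additive term of Theorem~\ref{thm:online} is at most half of $10^{-5}\eps H$. This gives the last assertion.
\end{proof}

\section{Hardness for Equal-Pay and Unconstrained Contracts}

The lower bounds in this section and the next allow the algorithm to use unconstrained contracts, and compare it with $\OPTeq\le\OPT$. They therefore apply to both classes.

\subsection{Quadratic Loss for Additive Rewards}

\begin{theorem}\label{thm:quadratic}
For every $\rho\ge1$ there is $\kappa>0$ such that the following holds for infinitely many $n$ and all $H\ge n^2$. For every algorithm there is a fixed instance with additive $f$ and one action per agent on which
\[
\ALG\le\OPTeq/\rho-\kappa n^2,
\]
even if the best equilibrium is always selected. Moreover, no algorithm outputs a $\rho$-approximation in expectation after $H$ rounds on all such instances with $\OPTeq/H\ge\eps$, where $\eps=\kappa n^2/H$.
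\end{theorem}

\begin{proof}
Let $R=\lceil56\rho\rceil$, let $n$ be a multiple of $R$, and put $w=n/(2R^4H)$ and $\theta=R/(2n)$. Independently, each agent is \emph{strong}, with weight $w_i=Rw$, with probability $1/R$. Otherwise he is \emph{weak}, with weight $w_i=w$. His action adds $w_i$ to $f$ and costs $\theta w_i$. Note that $f\le nRw\le1/2$.

In the best equilibrium of any lottery, agent $i$ works exactly when $\alpha_i\ge\theta$. So the set $A_t$ of agents who work in round $t$ is determined by $\alpha^t$, and $|A_t|\le2n/R$. Paying $\theta$ to any $n/R$ agents costs $1/2$ in total and yields profit at least $nw/(2R)$. If they are all strong, it yields $nw/2$. A binomial variable with integer mean has that mean as a median, so there are at least $n/R$ strong agents with probability at least $1/2$. Thus $\E\,\OPTeq\ge Hnw/4$.

Let $Q_i^0$ and $Q_i^1$ be the joint laws of the other weights, the principal's random choices and the outcomes, given that $i$ is weak and strong, respectively. The conditional laws of $Y_t$ differ only if $i\in A_t$. In that case their means $p<q$ satisfy $q-p\le Rw$ and $w|A_t|\le q\le1/2$. Their relative entropy is at most $(q-p)^2/(q(1-q))\le2R^2w/|A_t|$. By the chain rule, and since $i$ is weak with probability at least $1/2$,
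\[
\sum_i\KL(Q_i^0\|Q_i^1)\le2\,\E\sum_t\sum_{i\in A_t}\frac{2R^2w}{|A_t|}\le4HR^2w=\frac{2n}{R^2}.
\]
By the Pinsker and Cauchy--Schwarz inequalities, the total variation distances between $Q_i^0$ and $Q_i^1$ sum to at most $n/R$. Hence, for every $t$,
\[
\sum_iQ_i^1[i\in A_t]\le\sum_iQ_i^0[i\in A_t]+\frac nR\le2\,\E|A_t|+\frac nR\le\frac{5n}R.
\]
The expected reward in round $t$ is therefore at most
\[
w\,\E|A_t|+Rw\cdot\frac1R\sum_iQ_i^1[i\in A_t]\le\frac{7nw}R\le\frac{nw}{8\rho}.
\]
So $\E[\OPTeq/\rho-\ALG]\ge Hnw/(8\rho)=n^2/(16\rho R^4)$, and some instance has at least this gap. The same bound $nw/(8\rho)$ applies to a contract output after round $H$, and it is less than $\E\,\OPTeq/(\rho H)$. Every instance has $\OPTeq/H\ge nw/(2R)=n^2/(4R^5H)$. Both claims follow with $\kappa=1/(4R^5)$.
\end{proof}

\subsection{No Extension to XOS Rewards}

A function is XOS if it is a maximum of nonnegative additive functions. For this class, a guarantee under every selection rule is impossible even for an informed principal.

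\begin{observation}\label{obs:xos}
For $n\ge3$ there is an XOS instance with additive costs in which an equal-pay contract has a pure equilibrium of profit $1/2$, but every lottery has an equilibrium of value at most $2/n$.
\end{observation}
\begin{proof}
Agent $i$ has actions $(i,j)$ for $j\in[n]$, each of cost $1/(2n^2)$. Let
\[
f(S)=\tfrac1n\max\Big\{2\cdot\one[S\ne\emptyset],\ \max_j|\{i:(i,j)\in S\}|\Big\}.
\]
If every share is $1/(2n)$, then $\{(i,1):i\in[n]\}$ is an equilibrium of profit $1/2$. Given any lottery, take an equilibrium of the game in which agent $i$ has only the action $(i,i)$. Its value is at most $2/n$. It remains an equilibrium of the full game: any nonempty deviation of agent $i$ yields reward exactly $2/n$, as $\{(i,i)\}$ does, and costs at least as much.
\end{proof}

We leave open what confidential offers can achieve for XOS rewards under a favorable selection rule.

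\section{Price of Transparency}\label{sec:public}

In this section we determine the power of public offers up to logarithmic factors.

\subsection{Lower Bound of $\widetilde\Omega(\sqrt n)$ for Public Offers}

\begin{theorem}\label{thm:public}
Let $n$ be a power of $4$. Suppose that the agents always play a pure Nash equilibrium of maximum value, and that the principal observes this value. For every algorithm that makes $H$ public offers, there is a fixed submodular instance with additive costs on which
\[
\ALG\le O\Big(\frac{\log n\cdot\log(nH)}{\sqrt n}\Big)\cdot\OPTeq.
\]
The same bound holds for $H$ times the expected profit of a contract that it outputs. The instance has $O(\log n\cdot\log(nH))$ actions per agent, and $\OPTeq=\Omega(H)$ whenever $\log n\cdot\log(nH)\le\sqrt n$.
\end{theorem}

The last assertion shows that the gap cannot be absorbed by an additive term of the form $\mathrm{poly}(n)\cdot H^{1-\Omega(1)}$.

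\paragraph{The Construction.}
Let $k=\sqrt n$. Split the agents into $k$ groups of size $k$, and form a hidden set $G$ by choosing one agent from each group, uniformly and independently. Put
\[
D=\lceil14+\ln(n(H+1))\rceil,\qquad\theta=\frac1{8k},\qquad\kappa=\frac{\theta}{2D}.
\]
Let $C$ be the set of powers of two in $[\theta,2]$, and let $\sigma=|C|=O(\log n)$. Every agent has the following actions, with additive costs:
\begin{itemize}[noitemsep,topsep=3pt]
\item one \emph{work} action, of cost $2\theta$;
\item for each $d\in[D]$, a \emph{guard} action, of cost $\kappa$;
\item for each $d\in[D]$ and $\lambda\in C$, a \emph{low} action of cost $0$ and a \emph{high} action of cost $\lambda$.
\end{itemize}
Given a profile, let
\[
r=\#\{\text{agents in $G$ who work}\}+\one[\text{some agent outside $G$ works}].
\]
Let $b_d$, $\ell_{d\lambda}$ and $h_{d\lambda}$ count the guard, low and high actions with the given indices, and let $\ell_d=\sum_\lambda\ell_{d\lambda}\le n\sigma$. The reward, before normalization, is
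\[
F=r+\sum_{d=1}^D\bigg(
\underbrace{\frac{\min\{d,\ r+d\,b_d\}}D}_{\text{sensor}}
+\underbrace{\frac\kappa2\min\Big\{1,\ \frac{\ell_d}{n\sigma}+b_d\Big\}}_{\text{trigger}}
+\sum_{\lambda\in C}\underbrace{\min\big\{3,\ \min\{\ell_{d\lambda},2\}+3h_{d\lambda}\big\}}_{\text{task }(d,\lambda)}
\bigg).
\]
The function $r$ is monotone and submodular, and nonnegative combinations and truncations preserve these properties. So $F$ is monotone and submodular, with $F(\emptyset)=0$. It is at most $F_{\max}=k+1+(3\sigma+2)D$. The instance is obtained by dividing $F$ and all costs by $F_{\max}$. This does not affect equilibria, so we work with $F$.

The three kinds of terms form a chain. Once $r$ reaches $d$, the sensor no longer pays for guard $d$. Without the guard, the trigger makes the low actions strictly attractive. Two low actions then halve the incentive to take a high action, and exactly one task loses one unit.

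For a contract $\alpha$, let $A(\alpha)=\{i:\alpha_i\ge\theta\}$. Note that $|A(\alpha)|\le8k$.

\begin{lemma}[Exact Masking]\label{lem:mask}
For every contract $\alpha$ there is a number $R(\alpha)\le1+(3\sigma+2)D$, independent of $G$, with the following property. If $|A(\alpha)\cap G|<D$, then the maximum of $F$ over the pure Nash equilibria of $\alpha$ equals $R(\alpha)$.
\end{lemma}

\begin{proof}
A work action adds at most $1$ to $r$, and hence at most $2$ to $F$. So for an agent outside $A(\alpha)$, any set that contains his work action is strictly dominated by the same set without it. Deleting these actions leaves the pure equilibria unchanged, and we do so. Every remaining profile has $r\le|A(\alpha)\cap G|+1\le D$.

If $|A(\alpha)|\le1$, then $r\in\{0,1\}$ is just the number of work actions taken. The remaining game does not depend on $G$, and the lemma follows.

Suppose that $|A(\alpha)|\ge2$. Let $z$ be an agent with the largest share, $a=\alpha_z\in[\theta,1]$. Exactly one element $\lambda^\star$ of $C$ lies in $(a,2a]$. We show that the maximum is
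\[
R(\alpha)=\sum_{d=1}^D\Big(\frac dD+\frac\kappa2+\sum_{\lambda\in C}\big(2+\one[\lambda\le2a]\big)\Big).
\]

\emph{No equilibrium exceeds $R(\alpha)$.} Consider a pure equilibrium. Sensor $d$ is at most $d/D$, and each trigger is at most $\kappa/2$. A task exceeds $2$ only if one of its high actions is taken. An agent who takes a high action of task $(d,\lambda)$ could drop it and take (or keep) his low action of that task. This saves $\lambda$ and lowers $F$ by at most $2$. Hence $\lambda\le2a$, and the task contributes at most $2+\one[\lambda\le2a]$.

Now let $d\le r$. Sensor $d$ is at its maximum without any guard. A guard with index $d$ thus adds at most $\kappa/2$ to $F$, which is less than its cost, so $b_d=0$. Every low action with index $d$ then strictly increases the trigger at no cost. So all agents in $A(\alpha)$ take them, and $\ell_{d\lambda^\star}\ge2$. Dropping a high action of task $(d,\lambda^\star)$ would now lower $F$ by at most $1$ and save $\lambda^\star>a$. Hence none is taken, and this task contributes $2$ instead of $3$. There are exactly $r$ such indices $d$, so $F\le r+R(\alpha)-r$.

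\emph{Some equilibrium attains $R(\alpha)$.} Consider the auxiliary game with contract $\alpha$ in which only work and guard actions exist, and the reward $F_0$ is $r$ plus the sensors. Take a pure equilibrium of it. For each $d>r$ we have $b_d\ge1$, since otherwise agent $z$ would gain at least $a/D-\kappa>0$ by adding his guard. So all sensors are at their maximum. Call the tasks $(d,\lambda^\star)$ with $d>r$ \emph{guarded}, and extend the profile as follows.
\begin{itemize}[noitemsep,topsep=3pt]
\item In a guarded task, agent $z$ takes his high action and nothing else is taken.
\item In any other task $(d,\lambda)$, all agents take their low actions, and $z$ also takes his high action if $\lambda\le a$.
\end{itemize}
Every trigger is at its maximum, because $\ell_d=n\sigma$ for $d\le r$ and $b_d\ge1$ for $d>r$. Each task contributes $2+\one[\lambda\le2a]$, except the $r$ tasks $(d,\lambda^\star)$ with $d\le r$, which contribute one less. Thus $F=R(\alpha)$.

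It remains to check that this is an equilibrium. An agent's utility is a sum of parts: his share of $F_0$ minus his work and guard costs; his share of the triggers; and, for each task, his share of the task minus his cost in it. We show that no deviation increases any part. For the first part this is the auxiliary equilibrium condition, and the triggers are at their maximum. For a task $(d,\lambda)$ there are four cases.
\begin{itemize}[noitemsep,topsep=3pt]
\item If another agent takes a high action, the task is at its maximum and costs him nothing.
\item If nobody takes a high action, then $\lambda>a$ and the task equals $2$. Raising it gains at most $a$ and costs $\lambda$.
\item If he is $z$ and $\lambda\le a$, then giving up the high action loses at least $a$ and saves $\lambda$.
\item If he is $z$ and the task is guarded, then without the high action the task is at most $1$. He loses at least $2a$ and saves $\lambda^\star\le2a$.\qedhere
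\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:public}]
Pay $4\theta=1/(2k)$ to each agent in $G$. The work action of such an agent adds at least $1$ to $F$ and costs $2\theta$, so all of them work in every pure equilibrium. Hence $\OPTeq\ge Hk/(2F_{\max})$. This is $\Omega(H)$ when $\log n\cdot\log(nH)\le k$.

For a fixed contract $\alpha$, the quantity $|A(\alpha)\cap G|$ is a sum of independent indicators with mean $|A(\alpha)|/k\le8$. Markov's inequality for its exponential gives
\[
\Pr\big[|A(\alpha)\cap G|\ge D\big]\le e^{8(e-1)-D}\le\frac1{n(H+1)}.
\]
Fix the random choices of the algorithm, and uniform variables that generate the outcomes from their probabilities. Consider the reference run in which each offer $\alpha$ has success probability $R(\alpha)/F_{\max}$. Its $H$ offers and its output do not depend on $G$. With probability at least $1-1/n$, all $H+1$ of these contracts satisfy $|A(\alpha)\cap G|<D$. In that event, Lemma~\ref{lem:mask} and induction on the rounds show that the true run coincides with the reference run.

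So in each round, and for the output, the expectation of $F$ is at most $1+(3\sigma+2)D+F_{\max}/n=O(\sigma D)$. Compared with $k/2$, this is a fraction $O(\sigma D/k)$. The bound holds on average over $G$, and hence for some $G$.
\end{proof}

\subsection{Upper Bound of $O(\sqrt n)$ for Public Offers}

Ezra, Feldman, Molina and Schlesinger \cite{EFMS26} obtain an $O(\sqrt n)$-approximation in the oracle model from contracts that pay a block of about $\sqrt n$ agents. These contracts do not depend on the instance, so they can serve as arms. We combine their argument with our toolbox.

\begin{proposition}\label{prop:public}
There is an algorithm with public equal-pay offers such that, for every sequence of submodular instances and every selection rule, $\ALG\ge\Omega(1/\sqrt n)\cdot\OPT-O(n\log^2(nH))$.
\end{proposition}
\begin{proof}
Split the agents into at most $2\sqrt n$ blocks of size at most $2\sqrt n$. For a block $Q$, let $\beta^Q$ pay $1/(4\sqrt n)$ to its members, so that $|\beta^Q|\le1/2$. Take these contracts and the simple contracts as arms, and let $B'\ge B$ be the maximum of $\sum_tu_t^-$ over the arms.

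Let $\alpha$, $z$ and $X^t$ be as in Lemma~\ref{lem:large}. That lemma and Lemma~\ref{lem:doubling}(a) give
\[
\sum_t\sum_{i\ne z}\E c_{t,i}(X_i^t)\le\sum_{i\ne z}\alpha_i\sum_t\E f_t(X_i^t)\le12B.
\]
By Lemma~\ref{lem:doubling}(b) with $N=Q\setminus\{z\}$,
\[
4u_t^-(\beta^Q)\ge\E f_t(X^t|_N)-4\sqrt n\sum_{i\in N}\E c_{t,i}(X_i^t).
\]
Summing over blocks and rounds and using subadditivity yields $\sum_t\E f_t(X^t_{-z})\le8\sqrt n\,B'+48\sqrt n\,B$. By Lemma~\ref{lem:large}, $\OPT\le126\sqrt n\,B'+1$. Finally, make every round a selection round over the $M=O(n\log(2H))$ arms. The proof of Lemma~\ref{lem:exp3} then gives $\ALG\ge B'/4-M\ln M$.
\end{proof}

\end{document}
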